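\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\title{The growth of the Frobenius number in exponential and multi-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D07, 11J87, 11B37, 11H06}

\begin{document}

\begin{abstract}
For positive integers $a_1,\ldots,a_n$, let $F^+(a_1,\ldots,a_n)$ be the Frobenius number plus $a_1+\cdots+a_n$. Shen proved that this quantity is eventually quasi-polynomial when the $a_i$ are polynomials in one parameter. We determine its rate of growth in two settings where quasi-polynomiality fails. If the $a_i$ are arbitrary linear recurrence sequences in $t$, then $(F^+)^{1/t}$ converges to an algebraic number on each residue class of a suitable modulus. If the $a_i$ are polynomials in several parameters $x_1,\ldots,x_r$, which range over large pairwise coprime integers composed of finitely many fixed primes, then $\log F^+$ is asymptotically a piecewise linear function of $\log x_1,\ldots,\log x_r$ with finitely many pieces and rational coefficients. For example, the Frobenius number of $2^t+1$, $3^t+1$, $5^t+1$ is $30^{t/2+o(t)}$. Both results follow from one formula, which expresses the growth rate in terms of the polynomial relations among the generators. The proof uses the Subspace Theorem. We also show that for polynomials in one parameter, all components of the quasi-polynomial $F^+$ have the same degree, and we identify that degree.
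\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Frobenius Problem in Families}

Fix $n\ge 2$. Given positive integers $a_1,\ldots,a_n$, all large multiples of their greatest common divisor can be written as $\sum b_ia_i$ with nonnegative integers $b_i$. The largest multiple which cannot is the \textit{Frobenius number} $F(a_1,\ldots,a_n)$. If the $b_i$ are required to be positive, the answer becomes
\[ F^+(a_1,\ldots,a_n):=F(a_1,\ldots,a_n)+a_1+\cdots+a_n. \]
We state our results for $F^+$. The two versions agree up to a factor of $3n+1$ whenever the largest generator is not redundant (Proposition \ref{variants}).

Roune and Woods \cite{RW} conjectured that $F$ is eventually quasi-polynomial when the generators are polynomials in a parameter $t$. That is, for large $t$ it agrees on each residue class of some modulus with a polynomial, called a \textit{component}. Shen \cite{Shen} proved the conjecture, and Bogart, Goodrick, and Woods \cite{BGW} extended it to all families definable in Presburger arithmetic with multiplication by $t$.

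This theory is confined to polynomials, and to one parameter. With two parameters, quasi-polynomiality already fails for $F^+(s,t)=\operatorname{lcm}(s,t)$, and definable counting functions can be hard to compute \cite{BGNW}. For exponential generators there are formulas in special cases, such as certain triples of Fibonacci numbers \cite{MRR}. However, the polynomial theory depends on the Euclidean algorithm stopping after a bounded number of steps, and for sums of exponentials it usually does not \cite{CZ2}. We show that the rate of growth is nevertheless completely regular.

\begin{theorem}\label{rec}
Let $a_1(t),\ldots,a_n(t)$ be linear recurrence sequences of integers which are eventually positive. There are a positive integer $d$ and real algebraic numbers $\rho_0,\ldots,\rho_{d-1}\ge1$ such that, as $t\to\infty$ with $t\equiv b\pmod d$,
\[ F^+(a_1(t),\ldots,a_n(t))^{1/t}\longrightarrow\rho_b. \]
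One can take $d$ to be the number of roots of unity in the group generated by the nonzero characteristic roots.
\end{theorem}

The roots may be complex or repeated, and no dominant root is assumed. We next allow several parameters to vary independently.

\begin{definition}
Let $\Sigma$ be a finite set of primes. A positive integer is \textit{$\Sigma$-smooth} if all of its prime factors lie in $\Sigma$. A function on $\R_{\ge0}^r$ is \textit{rationally piecewise linear} if $\R_{\ge0}^r$ is a union of finitely many closed rational polyhedral cones, on each of which the function is a linear form with rational coefficients.
\end{definition}

\begin{theorem}\label{multi}
Let $P_1,\ldots,P_n$ be nonzero polynomials in $\Z[X_1,\ldots,X_r]$. There is a rationally piecewise linear function $\Phi$, depending only on the $P_i$, with the following property. For every finite set of primes $\Sigma$ and every $\varepsilon>0$, there is a constant $C$ such that for all pairwise coprime $\Sigma$-smooth integers $x_1,\ldots,x_r>C$, the values $P_i(\mathbf x)$ are nonzero and
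\[ \Big|\log F^+\big(|P_1(\mathbf x)|,\ldots,|P_n(\mathbf x)|\big)-\Phi(\log x_1,\ldots,\log x_r)\Big|\le\varepsilon\log\max_j x_j. \]
\end{theorem}

Thus, up to a factor $(\max_j x_j)^{o(1)}$, the value of $F^+$ is one of finitely many monomials with rational exponents. The function $\Phi$ is given by formula (\ref{phi}) below. When the variables are separated, it can be evaluated in closed form.

\begin{corollary}\label{sep}
Let $Q_1,\ldots,Q_n\in\Z[X]$ be nonconstant with positive leading coefficients, and let $a_i=Q_i(x_i)$. As $x_1,\ldots,x_n$ all tend to infinity through pairwise coprime $\Sigma$-smooth integers,
\[ F^+(a_1,\ldots,a_n)=\max\Big(a_1,\ldots,a_n,(a_1\cdots a_n)^{1/(n-1)}\Big)^{1+o(1)}. \]
In particular, $F(2^t+1,3^t+1,5^t+1)=30^{t/2+o(t)}$.
\end{corollary}

By a theorem of Marklof \cite{Mar}, $(a_1\cdots a_n)^{1/(n-1)}$ is the order of the Frobenius number of a random tuple. The corollary gives explicit families in which every large member has this exponent.

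Shen \cite[Section 8]{Shen} raised the question of when the components in his theorem have the same degree. With one parameter, no smoothness is needed, and an elementary argument gives the following answer. Here $F_{m,\ell}$ is the $\ell^{\text{th}}$ largest multiple of the greatest common divisor with fewer than $m$ representations, so that $F_{1,1}=F$.

\begin{theorem}\label{poly}
Let $P_1,\ldots,P_n\in\Q[X]$ be integer valued with positive leading coefficients. Let $\delta$ be the least integer such that the module $\{\mathbf b\in\Q[X]^n\mid\sum P_ib_i=0\}$ is generated by vectors satisfying $\deg(P_ib_i)\le\delta$ for all $i$. Then every component of $F^+(P_1(t),\ldots,P_n(t))$ has degree $\delta$.

If $\delta>\max_i\deg P_i$, then every component of every $F_{m,\ell}(P_1(t),\ldots,P_n(t))$ has degree $\delta$ too. This inequality holds whenever the $P_i$ have equal degrees and are not all proportional.
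\end{theorem}

\subsection{Relations and Slopes}

Theorems \ref{rec} and \ref{multi} are special cases of a statement about Laurent polynomials evaluated along a sequence of points in a number field. It rests on two known results. The first, due to Kannan, turns the Frobenius number into a covering radius.

\begin{theorem}[\cite{Kan}]\label{kannan}
Let $a_1,\ldots,a_n$ be relatively prime positive integers. Let
\[ L=\Big\{\mathbf x\in\Z^{n-1}\ \Big|\ \sum_{i<n}a_ix_i\equiv0\pmod{a_n}\Big\},\qquad B=\Big\{\mathbf x\in\R_{\ge0}^{n-1}\ \Big|\ \sum_{i<n}a_ix_i\le1\Big\}. \]
Then $F^+(a_1,\ldots,a_n)$ is the least $\lambda>0$ such that $L+\lambda B=\R^{n-1}$.
\end{theorem}

The second is the Subspace Theorem of Schmidt and Schlickewei. Let $K$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $\mathcal O_S$ be the ring of $S$-integers. The absolute values and the height $H$ are normalized in Section \ref{notation}.

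\begin{theorem}[{see \cite[Section 7.2]{BG}}]\label{subspace}
Let $N\ge2$ and $\varepsilon>0$. For each $v\in S$, let $L_{v,1},\ldots,L_{v,N}$ be independent linear forms on $K^N$. The nonzero $\mathbf y\in\mathcal O_S^N$ satisfying
\[ \prod_{v\in S}\prod_{j=1}^N|L_{v,j}(\mathbf y)|_v<H(\mathbf y)^{-\varepsilon} \]
lie in finitely many proper subspaces of $K^N$.
\end{theorem}

\begin{definition}\label{adm}
Let $r\ge1$, and let $T(t)$ be positive reals tending to infinity. A sequence $\mathbf u(t)$ in $(\mathcal O_S\setminus\{0\})^r$ is \textit{admissible} at scale $T$ if the following hold.
\begin{itemize}
\item[\textbf{(a)}] For each $v\in S$, the vector $(\log|u_j(t)|_v/T(t))_{j=1}^r$ converges to some $\mathbf w_v\in\R^r$, and $\sum_{v\in S}\mathbf w_v=\mathbf 0$.
\item[\textbf{(b)}] Every nonzero polynomial over $K$ vanishes at $\mathbf u(t)$ for only finitely many $t$.
\end{itemize}
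\end{definition}

Let $R=K[X_1,\ldots,X_r]$, and let $E$ be its fraction field. For $g\in R$, let $\deg_v g$ be the maximum of $\mathbf w_v\cdot\alpha$ over the monomials $X^\alpha$ of $g$. Extend this to $E$ by $\deg_v(g/g')=\deg_vg-\deg_vg'$. Given nonzero Laurent polynomials $P_1,\ldots,P_n$, their \textit{space of relations} is
\[ V:=\Big\{\mathbf x\in E^n\ \Big|\ \sum_i P_ix_i=0\Big\}. \]
For $\omega\in\bigwedge^kE^n$, with coordinates $\omega_I$ indexed by the $k$-element subsets of $\{1,\ldots,n\}$, put
\begin{equation}\label{norm}
\|\omega\|_v:=\begin{cases}\max_I\deg_v\big(\omega_I\prod_{i\in I}P_i\big)&\text{if $v$ is archimedean,}\\ \max_I\deg_v\omega_I&\text{otherwise.}\end{cases}
\end{equation}
Each subspace $W$ of $V$ has a Pl\"ucker vector $p_W$ whose coordinates lie in $R$ and have no common factor. It is unique up to a constant. The \textit{height} of $W$ is
\[ h(W):=\sum_{v\in S}\|p_W\|_v. \]
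For the zero subspace we have $p_W=1$ and $h(W)=0$.

\begin{theorem}[Main Theorem]\label{main}
Let $\mathbf u(t)$ be admissible at scale $T$, and suppose that the values $a_i(t)=P_i(\mathbf u(t))$ are nonzero rational integers for $t\gg0$. Then
\[ \lim_{t\to\infty}\frac{\log F^+(|a_1(t)|,\ldots,|a_n(t)|)}{T(t)}=\max_{W\subsetneq V}\frac{h(V)-h(W)}{\dim V-\dim W}. \]
In particular, the limit exists and the maximum is attained.
\end{theorem}

We call the quotient on the right the \textit{slope} of $V/W$. Informally, the theorem says that only relations which hold identically in the parameters affect the growth rate.

Two special cases are close to earlier work. For $n=2$, the theorem is an estimate for a greatest common divisor. Such estimates were proved by Bugeaud, Corvaja, and Zannier \cite{BCZ} for $a^t-1$ and $b^t-1$. They were extended to polynomials in $S$-units by Corvaja and Zannier \cite{CZ1} and Levin \cite{Lev}, and to general recurrences by Grieve and Wang \cite{GW}. When the $P_i$ are monomials, the problem is of the kind treated by the parametric Subspace Theorem, where slopes govern successive minima by work of Faltings and W\"ustholz \cite{FW} and Evertse and Ferretti \cite{EF2}.

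In general, the coefficients of the equation $\sum a_i(t)x_i=0$ move with $t$, and their logarithmic height is comparable to that of its solutions. So the Subspace Theorem for moving targets of Ru and Vojta \cite{RV} does not apply. We overcome this by multiplying the unknowns by many monomials, a device taken from \cite{BCZ,CZ1,Lev}. Our count of the weights of leading monomials is in the spirit of \cite{EF1}. The proof of Theorem \ref{poly} uses reduced polynomial bases, as does the parametric lattice reduction of \cite{BGW2}.

\subsection{Notation and Terminology}\label{notation}

The variable $t$ is a positive integer, and $t\gg0$ means that it is large enough. Absolute values on $K$ are normalized so that the product formula holds and $|x|_v=|\sigma_v(x)|^{d_v}$ for archimedean $v$. Here $\sigma_v$ is an embedding inducing $v$, and $d_v=[K_v:\R]/[K:\Q]$. We set $d_v=0$ for the other places, so that $\sum_{v\in S}d_v=1$. The height $H(\mathbf y)$ is the product of $\max_j|y_j|_v$ over all places. A sum over $v$ always runs over $S$. The zero polynomial has degree $-\infty$, and $|\alpha|$ is the total degree of $X^\alpha$. An \textit{integer relation} of $\mathbf a$ is a vector $\mathbf x\in\Z^n$ with $\mathbf a\cdot\mathbf x=0$.

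\section{Some Examples of Slopes}\label{sec-ex}

In this section $K=\Q$, and we compute the function $\Phi$ of Theorem \ref{multi} in several cases. For $\mathbf w\in\R^r_{\ge0}$, let $\deg_{\mathbf w}$ be the degree in which $X_j$ has weight $w_j$. Define
\begin{equation}\label{phi}
h_k(\mathbf w):=\min_{\substack{W\subseteq V\\ \dim W=k}}\ \max_I\ \deg_{\mathbf w}\Big((p_W)_I\prod_{i\in I}P_i\Big),\qquad
\Phi(\mathbf w):=\max_{0\le k\le n-2}\frac{h_{n-1}(\mathbf w)-h_k(\mathbf w)}{n-1-k}.
\end{equation}
Section \ref{sec-proofs} shows that the minimum exists and that Theorem \ref{multi} holds with this $\Phi$. We have $h_0=0$. If $g$ is the greatest common divisor of the $P_i$, then the coordinates of $p_V$ are $\pm P_i/g$, so
\begin{equation}\label{top}
h_{n-1}(\mathbf w)=\sum_i\deg_{\mathbf w}P_i-\deg_{\mathbf w}g.
\end{equation}

\textbf{Example 1.} If $n=2$, then $\Phi(\mathbf w)=\deg_{\mathbf w}\operatorname{lcm}(P_1,P_2)$. For instance, $\operatorname{lcm}(2^t-1,3^t-1)=6^{t+o(t)}$, which is a case of \cite{BCZ}.

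\textbf{Example 2.} Take $X$, $X+1$, $X+2$, with $w=1$. Then $h_2=3$, and the relation $(1,-2,1)$ gives $h_1=1$. So $\Phi=\max(3/2,2)=2$, in agreement with the familiar $F(t,t+1,t+2)\sim t^2/2$.

\textbf{Example 3.} Take $X_2$, $X_2+1$, $X_2+X_1$, with $0<w_1\le w_2$. Then $h_2=3w_2$. These polynomials are linearly independent over $\Q$, so every nonzero polynomial relation has a nonconstant entry. Hence $h_1\ge w_1+w_2$, and the relation $(X_1-1,-X_1,1)$ gives equality. So $\Phi=\max(3w_2/2,\,2w_2-w_1)$. As $s\to\infty$ with $2^s\le3^t$, we get
\[ F(3^t,\,3^t+1,\,3^t+2^s)=\max\big(3^{3t/2},\,3^{2t}2^{-s}\big)\,e^{o(t)}. \]

\textbf{Example 4.} Take $P_i=Q_i(X_i)$, as in Corollary \ref{sep}. Suppose that the $w_i$ are positive and linearly independent over $\Q$, so that $\deg_{\mathbf w}$ defines a monomial order. Let $c_i=\deg_{\mathbf w}P_i$, numbered so that $c_1\le\cdots\le c_n$. We claim that
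\[ h_k=c_1+\cdots+c_{k+1}\qquad(1\le k\le n-1). \]
By (\ref{top}), the space of relations supported on the first $k+1$ coordinates attains this value.

Conversely, let $W\subseteq V$ have dimension $k$. Choose $I$ with $(p_W)_I\ne0$, and choose $i\in I$. The contraction of $p_W$ with $(P_1,\ldots,P_n)$ vanishes. Its coordinate at $I\setminus\{i\}$ shows that $P_i\,(p_W)_I$ lies in the ideal generated by the $P_j$ with $j\notin I$. These generators have pairwise coprime leading monomials, so they form a Gr\"obner basis. Hence the leading monomial of one such $P_j$ divides that of $P_i\,(p_W)_I$, and therefore that of $(p_W)_I$. So the maximum over $I$ in (\ref{phi}) is at least a sum of $k+1$ of the numbers $c_1,\ldots,c_n$ with distinct indices, which proves the claim.

For $k\ge1$, the quotient in (\ref{phi}) is thus the average of $c_{k+2},\ldots,c_n$. It follows that
\begin{equation}\label{phisep}
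\Phi(\mathbf w)=\max\Big(c_1,\ldots,c_n,\frac{c_1+\cdots+c_n}{n-1}\Big).
\end{equation}

\textbf{Example 5.} The restrictions in our theorems are needed. For odd $t$, the integers $t,t+1,t+2$ are pairwise coprime, and by Example 2 they violate the conclusion of Corollary \ref{sep}. So smoothness cannot be dropped. The pair $2^t+1$, $2^t+(-1)^t$ has growth rate $2$ for even $t$ and $4$ for odd $t$, so Theorem \ref{rec} needs residue classes. Finally, $F(2,t,2t^2+1)$ is $t-2$ for odd $t$ and $2t^2-1$ for even $t$. So the components of $F$, unlike those of $F^+$, can have different degrees.

\section{Outline of the Proof for Three Generators}

This section sketches the argument for $\mathbf a=(2^t+1,3^t+1,5^t+1)$. It is motivation only, and nothing later depends on it.

Measure an integer relation $\mathbf x$ by $\max|a_ix_i|$. The relations then form a lattice of rank two and covolume about $30^t$, and $F^+$ is comparable to its second minimum. By Minkowski's second theorem, we need to show that no nonzero relation is much shorter than $30^{t/2}$.

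Suppose that for infinitely many $t$ there is one of size at most $30^{t/2}e^{-\varepsilon t}$. Then $|x_2x_3|\le2^te^{-2\varepsilon t}$. Write $\mathbf u=(2^t,3^t,5^t)$, and fix a large integer $N$. Consider the numbers $x_i\mathbf u^\alpha$ with $0\le\alpha_i\le N$ and $0\le\alpha_j<N$ for $j\ne i$. They satisfy $N^3$ linear equations with \textit{constant} coefficients, namely
\[ \mathbf u^\beta\sum_{i=1}^3(u_i+1)x_i=0,\qquad\beta\in\{0,\ldots,N-1\}^3. \]
These equations let us discard most of the numbers $x_1\mathbf u^\alpha$. At the real place we keep those with $\alpha_1=0$, which are the smallest in absolute value. At the primes $2$, $3$, and $5$ we keep those with $\alpha_1=N$, which are the smallest $2$-adically. The product of the absolute values of all the numbers kept, over all four places, is at most
\[ \big(|x_2x_3|\,2^{-t}\big)^{N^3}e^{O(N^2t)}. \]
For large $N$ this is exponentially small. The Subspace Theorem then supplies one more linear equation, valid for infinitely many $t$. It says that $\mathbf x$ is proportional to the value at $\mathbf u$ of a fixed polynomial relation. By Example 4 and an estimate for common divisors, such an $\mathbf x$ has size at least $6^{t-o(t)}$. Since $6>\sqrt{30}$, this is a contradiction.

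\subsection{Remarks on the general proof}

The Frobenius number corresponds to the last minimum of the lattice, so in general we work with a shortest vector of the dual lattice. Its values on the polynomial relations form a module over $R$. We do not know this module in advance, so we prove an inequality for all modules at once. Leading terms replace the choice by hand of which numbers to keep. The estimate for common divisors is the case of rank one.

\section{Lattices and Limits}

We begin with the form of Theorem \ref{kannan} that we need.

\begin{proposition}\label{lattice}
There is a constant $C$, depending only on $n$, such that the following hold for all nonzero integers $a_1,\ldots,a_n$. Write $F^+=F^+(|a_1|,\ldots,|a_n|)$.
\begin{itemize}
\item[\textbf{(a)}] There are $n-1$ independent integer relations with $\max_i|a_ix_i|\le CF^+$. Among any $n-1$ independent integer relations, one has $\max_i|a_ix_i|\ge F^+/C$.
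\item[\textbf{(b)}] There is $\mathbf z\in\Z^n$, not proportional to $\mathbf a$, such that every $\mathbf x\in\C^n$ with $\mathbf a\cdot\mathbf x=0$ satisfies $|\mathbf z\cdot\mathbf x|\le C\max_i|a_ix_i|/F^+$.
\end{itemize}
\end{proposition}

\begin{proof}
Changing signs and dividing by a common factor do not affect either statement. So assume that the $a_i$ are positive and relatively prime. Let $\Lambda$ be the set of vectors $(a_1x_1,\ldots,a_nx_n)$, where $\mathbf x$ is an integer relation. This is a lattice in the hyperplane $\sum y_i=0$.

The substitution $y_i=a_ix_i$ takes $B$ to the standard simplex, and it takes $L$ to the projection of $\Lambda$ onto the first $n-1$ coordinates. Hence $F^+$ is the covering radius of $\Lambda$ with respect to a simplex which depends only on $n$. Up to factors depending only on $n$, this covering radius equals the last successive minimum of $\Lambda$, and it also equals the reciprocal of the first minimum of the dual lattice \cite[Chapters VIII and XI]{Cas}.

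The first comparison is (a). The second gives a nonzero linear form on the hyperplane, integral on $\Lambda$, whose norm is $O(1/F^+)$. The integer relations form a direct summand of $\Z^n$. So in the coordinates $\mathbf x$, this form is $\mathbf z\cdot\mathbf x$ for some $\mathbf z\in\Z^n$. Applying the bound to real and imaginary parts gives (b).
\end{proof}

The next proposition transfers our results to the other quantities studied in \cite{Shen}. Let $G_m$ be the number of positive multiples of $g=\gcd(a_1,\ldots,a_n)$ with fewer than $m$ representations.

\begin{proposition}\label{variants}
Let $0<a_1\le\cdots\le a_n$. If $a_n$ is not a nonnegative integer combination of the other generators, then $F\le F^+\le(3n+1)F$. In all cases, there is a constant $C'$ depending only on $n$ and $m$ such that
\[ F^+-(n+\ell)a_n\le F_{m,\ell}\le C'F^+,\qquad F/2\le g\,G_m\le C'F^+. \]
\end{proposition}

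\begin{proof}
Under the first hypothesis, $a_1\ge2g$, and neither $a_n-a_1$ nor $a_1-g$ is representable. So $F\ge\max(a_n-a_1,a_1/2)\ge a_n/3$, which gives the first claim.

Let $k$ be a multiple of $g$. The vectors $(a_1x_1,\ldots,a_nx_n)$ with $\mathbf x\in\Z^n$ and $\mathbf a\cdot\mathbf x=k$ form a coset of $\Lambda$. By Proposition \ref{lattice}(a), this coset has $m$ points whose coordinates are all within $(n+m)CF^+$ of $k/n$. These points give $m$ representations once $k\ge n(n+m)CF^+$, which proves both upper bounds.

For the lower bounds, none of $F,F-a_1,\ldots,F-(\ell-1)a_1$ is representable. Also, for every multiple $k$ of $g$ in $[0,F]$, at most one of $k$ and $F-k$ is representable.
\end{proof}

From here through Section \ref{sec-main}, fix an admissible sequence $\mathbf u(t)$. To avoid passing to subsequences repeatedly, we also fix a nonprincipal ultrafilter $\U$ on the positive integers. ``Most $t$'' means all $t$ in some member of $\U$. Sequences in $K$, identified when they agree for most $t$, form a field.

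Let $\A$ be the subring of this field represented by the sequences $f$ for which there are positive integers $D$ and $C$ such that
\[ Df(t)\in\mathcal O_S\quad\text{and}\quad|f(t)|_v\le e^{CT(t)}\qquad(v\in S,\ t\gg0). \]
Let $\K$ be the fraction field of $\A$. For nonzero $f\in\A$ and $v\in S$, define
\[ \nu_v(f):=\lim_{\U}\frac{\log|f(t)|_v}{T(t)}. \]
The product formula gives $\prod_{v\in S}|Df(t)|_v\ge1$ for most $t$. Hence each $\nu_v(f)$ is finite, and $\sum_v\nu_v(f)\ge0$. Set $\nu_v(0)=-\infty$. The function $\nu_v$ vanishes on $K^*$ and satisfies
\[ \nu_v(ff')=\nu_v(f)+\nu_v(f'),\qquad\nu_v(f+f')\le\max(\nu_v(f),\nu_v(f')). \]
The second property holds at archimedean places too, because a factor of $2$ disappears in the limit. So $\nu_v$ extends to $\K$ with the same properties.

By Definition \ref{adm}, evaluation at $\mathbf u(t)$ is an injective map $R\to\A$. We therefore regard $R$ as a subring of $\A$, and $E$ as a subfield of $\K$.

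\begin{proposition}\label{limit}
Let $U\subset\A$ be a finite-dimensional $K$-subspace. For each $v\in S$, let $\mathcal B_v$ be a basis of $U$. Then $\sum_v\sum_{f\in\mathcal B_v}\nu_v(f)\ge0$.
\end{proposition}

\begin{proof}
We have just seen the case of dimension one, so let $N=\dim U\ge2$. Choose a basis $y_1,\ldots,y_N$ of $U$ with values in $\mathcal O_S$. There is $C>0$ such that $\mathbf y(t)\ne\mathbf 0$ and $H(\mathbf y(t))\le e^{CT(t)}$ for most $t$. The elements of $\mathcal B_v$ are $L_{v,1}(\mathbf y),\ldots,L_{v,N}(\mathbf y)$ for some independent linear forms over $K$.

Suppose that the sum equals $-2\eta<0$. Then for most $t$,
\[ \prod_{v\in S}\prod_j|L_{v,j}(\mathbf y(t))|_v<e^{-\eta T(t)}\le H(\mathbf y(t))^{-\eta/C}. \]
By Theorem \ref{subspace}, these points lie in finitely many proper subspaces. Since $\U$ is an ultrafilter, one of the subspaces contains $\mathbf y(t)$ for most $t$. So $y_1,\ldots,y_N$ are linearly dependent, a contradiction.
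\end{proof}

The following consequence is a form of Evertse's lower bound for sums of $S$-units \cite{Ev}.

\begin{proposition}\label{gauss}
For all $g\in E$ and $v\in S$, we have $\nu_v(g)=\deg_vg$.
\end{proposition}

\begin{proof}
We may assume that $g$ is a nonzero polynomial. The claim holds for monomials by definition, so $\nu_v(g)\le\deg_vg$. Let $U$ be spanned by the monomials of $g$. At each place other than $v$, use these monomials as a basis. At $v$, replace one monomial of largest degree $\deg_v$ by $g$ itself. The degrees of any monomial sum to zero over $S$, so Proposition \ref{limit} gives $\nu_v(g)-\deg_vg\ge0$.
\end{proof}

\section{Multiplying by Monomials}

In this section, we extend Proposition \ref{limit} from vector spaces over $K$ to modules over $R$. This is the core of the proof of Theorem \ref{main}.

Let $M\subset\A$ be a nonzero finitely generated $R$-module. Let $EM\subset\K$ be its span over $E$, and let $s=\dim_E EM$. Given a basis $\mathbf f=(f_1,\ldots,f_s)$ of $EM$, any $s$ elements of $M$ have a determinant with respect to $\mathbf f$. These determinants generate a nonzero fractional ideal of $R$. Since $R$ has unique factorization, they have a greatest common divisor $\Delta(\mathbf f)\in E^*$, which is unique up to a constant. Define
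\[ \kappa_v(\mathbf f):=\nu_v(\Delta(\mathbf f))+\sum_{j=1}^s\nu_v(f_j). \]

\begin{proposition}\label{key}
For each $v\in S$, let $\mathbf f_v$ be a basis of $EM$. Then $\sum_v\kappa_v(\mathbf f_v)\ge0$.
\end{proposition}

Fix generators $m_1,\ldots,m_q$ of $M$. Let $M_N$ be the $K$-span of the products $X^\alpha m_i$ with $|\alpha|\le N$. This space does not depend on any place. In the first three steps, we fix $v$, write $\mathbf f=\mathbf f_v$, and construct a basis of $M_N$ which is small at $v$. In the fourth step we sum over $v$. Implied constants may depend on everything except $N$.

\subsection{Step 1}

We first attach leading terms to the elements of $M_N$.

Multiplying one $f_j$ by $g\in E^*$ divides $\Delta(\mathbf f)$ by $g$, so it does not change $\kappa_v(\mathbf f)$. We may therefore assume that the coordinates of every $m_i$ in the basis $\mathbf f$ are polynomials. Let $D$ bound their total degrees.

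Homogenize all of these coordinates to degree $D$, using a new variable $X_0$. Let $\widetilde R=K[X_0,\ldots,X_r]$, and let $\widetilde M\subseteq\widetilde R^s$ be the graded module generated by the resulting $q$ vectors. Write $e_1,\ldots,e_s$ for the standard basis of $\widetilde R^s$. The substitution $X_0\mapsto1$, $e_j\mapsto f_j$ identifies the part of $\widetilde M$ of degree $N+D$ with $M_N$. Let $\widetilde\Delta$ be the greatest common divisor of the $s\times s$ minors of the $q$ generators. It is homogeneous, and setting $X_0=1$ turns it into $\Delta(\mathbf f)$.

Extend $\mathbf w_v$ by giving $X_0$ weight zero. The \textit{weight} of a term $X^\alpha e_j$ is $\mathbf w_v\cdot\alpha+\nu_v(f_j)$. Order the terms first by weight, then lexicographically by $\alpha$, and then by $j$. Order the monomials of $\widetilde R$ first by $\mathbf w_v\cdot\alpha$ and then lexicographically. Both orders are preserved by multiplication by a monomial.

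The part of $\widetilde M$ of degree $N+D$ has a basis in which each leading term of that degree occurs exactly once. Let $\mathcal B_{v,N}$ be the corresponding basis of $M_N$. On each of its elements, $\nu_v$ is at most the weight of the leading term.

Let $I_j$ be spanned by the monomials $X^\alpha$ such that $X^\alpha e_j$ is the leading term of a homogeneous element of $\widetilde M$. This is an ideal. It is nonzero, because $\widetilde M$ has rank $s$ and hence contains a nonzero multiple of $e_j$. Write $I_j=X^{\beta_j}I_j'$, where the monomials of $I_j'$ have no common factor. Then $I_j'$ is either the unit ideal or an ideal of codimension at least two. Consequently:
\begin{equation}\label{few}
\text{$I_j$ contains all but $O(N^{r-2})$ of the monomials of degree $N+D$ divisible by $X^{\beta_j}$.}
\end{equation}
When $r=1$, this means that there are no exceptions for large $N$.

\subsection{Step 2}

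The exponents $\beta_j$ depend on $v$, but we can identify their sum.

\begin{lemma}\label{det}
The leading monomial of $\widetilde\Delta$ is $X^{\beta_1+\cdots+\beta_s}$.
\end{lemma}

\begin{proof}
For each $j$, choose a monomial $X^{\alpha_j}\in I_j$ and a homogeneous $g_j\in\widetilde M$ with leading term $X^{\alpha_j}e_j$. Each product in the expansion of $\det(g_1,\ldots,g_s)$ comes from a permutation $\tau$ and a term $X^{\alpha_j'}e_{\tau(j)}$ of each $g_j$. In the lexicographic order on $\R\times\Z^{r+1}$, we have
\[ \big(\mathbf w_v\cdot\alpha_j'+\nu_v(f_{\tau(j)}),\ \alpha_j'\big)\le\big(\mathbf w_v\cdot\alpha_j+\nu_v(f_j),\ \alpha_j\big). \]
Summing over $j$ shows that $X^{\sum\alpha_j'}$ is at most $X^{\sum\alpha_j}$. Equality forces equality for every $j$. In that case $\alpha'_j=\alpha_j$ and $\tau(j)\le j$ for all $j$, so $\tau$ is the identity. Thus the determinant has leading monomial $X^{\sum\alpha_j}$.

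Since $\widetilde\Delta$ divides this determinant, its leading monomial divides $X^{\sum\alpha_j}$. For any one variable, we can choose every $\alpha_j$ to agree with $\beta_j$ in that variable. Hence the leading monomial of $\widetilde\Delta$ divides $X^{\sum\beta_j}$.

It remains to compare total degrees, which we do by computing the Hilbert function of the torsion module $\widetilde R^s/\widetilde M$ in two ways. By (\ref{few}), its dimension in degree $N$ is
\[ \Big(\sum_j|\beta_j|\Big)\frac{N^{r-1}}{(r-1)!}+O(N^{r-2}). \]
On the other hand, a graded prime filtration \cite[Proposition I.7.4]{Har} shows that the coefficient of $N^{r-1}/(r-1)!$ is $\sum_\pi\ell_\pi\deg\pi$. Here $\pi$ runs over the homogeneous irreducible polynomials up to constants, and $\ell_\pi$ is the length of the module localized at $(\pi)$. By the Smith normal form over the discrete valuation ring $\widetilde R_{(\pi)}$, this length is the exponent of $\pi$ in $\widetilde\Delta$. So $\sum_j|\beta_j|=\deg\widetilde\Delta$.
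\end{proof}

By Proposition \ref{gauss}, the weight of the leading monomial of $\widetilde\Delta$ is $\nu_v(\Delta(\mathbf f))$. Therefore
\begin{equation}\label{kappa}
\sum_{j=1}^s\big(\mathbf w_v\cdot\beta_j+\nu_v(f_j)\big)=\kappa_v(\mathbf f).
\end{equation}

\subsection{Step 3}

We now add up the weights of the leading terms. Define the polynomials $c(N)=\binom{N+r}{r}$ and $\psi(N)=Nc(N)$, of degrees $r$ and $r+1$. Let $\overline w_v$ be the average of the $r+1$ coordinates of $\mathbf w_v$. There are $c(N)$ monomials of degree $N$ in $\widetilde R$. By symmetry, their weights add up to $\overline w_v\psi(N)$.

Put $b_j=D-|\beta_j|$ and $b=\sum_jb_j$. The monomials of degree $N+D$ divisible by $X^{\beta_j}$ are the products $X^{\beta_j}X^\gamma$ with $|\gamma|=N+b_j$. By (\ref{few}),
\[ \dim M_N=\sum_jc(N+b_j)+O(N^{r-2})=s\,c(N)+b\,c'(N)+O(N^{r-2}). \]
The left side does not depend on $v$, and the derivative $c'$ has degree $r-1$. So \textit{$b$ does not depend on $v$}.

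Each exceptional monomial in (\ref{few}) has weight $O(N)$. Hence, using (\ref{kappa}),
\begin{align}
\sum_{f\in\mathcal B_{v,N}}\nu_v(f)&\le\sum_j\Big(c(N+b_j)\big(\mathbf w_v\cdot\beta_j+\nu_v(f_j)\big)+\overline w_v\psi(N+b_j)\Big)+O(N^{r-1})\notag\\
&=c(N)\,\kappa_v(\mathbf f_v)+\overline w_v\big(s\,\psi(N)+b\,\psi'(N)\big)+O(N^{r-1}).\label{count}
\end{align}

\subsection{Step 4}

\begin{proof}[Proof of Proposition \ref{key}]
Sum (\ref{count}) over $v\in S$. The factor multiplying $\overline w_v$ is the same at every place, and $\sum_v\overline w_v=0$. So the middle terms cancel. Proposition \ref{limit}, applied to $M_N$, gives
\[ 0\le c(N)\sum_v\kappa_v(\mathbf f_v)+O(N^{r-1}). \]
Divide by $c(N)$ and let $N\to\infty$.
\end{proof}

\section{Comparing Growth Rates and Slopes}\label{sec-main}

We now prove Theorem \ref{main}. Write $F^+(t)=F^+(|a_1(t)|,\ldots,|a_n(t)|)$, and put
\[ \varphi:=\lim_{\U}\frac{\log F^+(t)}{T(t)}. \]
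We have $F^+(t)\ge1$. Proposition \ref{lattice}(a), applied to the relations $a_je_1-a_1e_j$, gives $F^+(t)=O(\max_i a_i(t)^2)$. So the sequence $\log F^+(t)/T(t)$ is bounded.

By Proposition \ref{gauss}, we can extend definition (\ref{norm}) to $\bigwedge^k\K^n$ by writing $\nu_v$ in place of $\deg_v$. We then have
\[ \|c\,\omega\|_v=\nu_v(c)+\|\omega\|_v,\qquad\|\omega\wedge\omega'\|_v\le\|\omega\|_v+\|\omega'\|_v. \]

\begin{proposition}\label{lower}
If $W\subsetneq V$ has codimension $s$, then $s\varphi\ge h(V)-h(W)$.
\end{proposition}

\begin{proof}
For each large $t$, take $n-1$ independent integer relations as in Proposition \ref{lattice}(a). They define vectors $\mathbf x_1,\ldots,\mathbf x_{n-1}\in\A^n$ with $\|\mathbf x_j\|_v\le d_v\varphi$ for all $v\in S$. At the nonarchimedean places, this holds because their entries are integers. One of their maximal minors is nonzero for most $t$. So they are independent over $\K$, and they form a basis of the $\K$-span of $V$.

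After renumbering, $\mathbf x_1,\ldots,\mathbf x_s$ span a complement to the $\K$-span of $W$. Then
\[ p_W\wedge\mathbf x_1\wedge\cdots\wedge\mathbf x_s=c\,p_V \]
for some nonzero $c\in\K$. Applying $\|\cdot\|_v$ and summing over $S$ gives
\[ \sum_v\nu_v(c)+h(V)\le h(W)+s\varphi. \]
The coordinates of $c\,p_V$ lie in $\A$, since those of the left side do. They generate an $R$-module of rank one. For the basis $(c)$ of its span we have $\Delta=1$, because the coordinates of $p_V$ have no common factor. So Proposition \ref{key} gives $\sum_v\nu_v(c)\ge0$.
\end{proof}

The reverse inequality requires two facts from linear algebra.

\begin{lemma}\label{linalg}
Let $W\subsetneq V$ have dimension $k$ and codimension $s$.
\begin{itemize}
\item[\textbf{(a)}] For each $v\in S$, there are $\mathbf y_1,\ldots,\mathbf y_s\in V$ which form a basis of $V/W$ and satisfy
\[ \|p_W\wedge\mathbf y_1\wedge\cdots\wedge\mathbf y_s\|_v=\|p_W\|_v+\sum_j\|\mathbf y_j\|_v. \]
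\item[\textbf{(b)}] For $\mathbf x_1,\ldots,\mathbf x_s\in V$, define $[\mathbf x_1,\ldots,\mathbf x_s]\in E$ by
\[ p_W\wedge\mathbf x_1\wedge\cdots\wedge\mathbf x_s=[\mathbf x_1,\ldots,\mathbf x_s]\,p_V. \]
As the $\mathbf x_j$ range over $V\cap R^n$, these elements lie in $R$ and have no common factor.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a basis $\mathbf b_1,\ldots,\mathbf b_{n-1}$ of $V$ whose first $k$ vectors span $W$. For $j=1,2,\ldots$ in turn, choose a coordinate $i_j$ at which the maximum defining $\|\mathbf b_j\|_v$ is attained. Then subtract multiples of $\mathbf b_j$ from the later vectors so that they vanish in that coordinate. At the end, the first $k$ vectors still span $W$, and the minor of $\mathbf b_1,\ldots,\mathbf b_j$ in the coordinates $i_1,\ldots,i_j$ is triangular. Hence
\[ \|\mathbf b_1\wedge\cdots\wedge\mathbf b_j\|_v=\|\mathbf b_1\|_v+\cdots+\|\mathbf b_j\|_v\qquad\text{for all }j. \]
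Since $p_W$ is a multiple of $\mathbf b_1\wedge\cdots\wedge\mathbf b_k$, we can take $\mathbf y_j=\mathbf b_{k+j}$.

For (b), the elements lie in $R$ because the coordinates of $p_V$ have no common factor. Let $\pi\in R$ be irreducible, and let $O=R_{(\pi)}$, a discrete valuation ring. The inclusions $W\cap O^n\subset V\cap O^n\subset O^n$ have torsion-free quotients. So $O^n$ has a basis whose first $k$ vectors span $W$ and whose first $n-1$ vectors span $V$. Multiplying by units of $O$, we may take these vectors in $R^n$. The two corresponding exterior products are unit multiples of $p_W$ and $p_V$. So the bracket of the vectors numbered $k+1,\ldots,n-1$ is not divisible by $\pi$.
\end{proof}

\begin{proposition}\label{upper}
There is a subspace $W\subsetneq V$ whose codimension $s$ satisfies $s\varphi\le h(V)-h(W)$.
\end{proposition}

\begin{proof}
For each large $t$, take $\mathbf z(t)$ as in Proposition \ref{lattice}(b). For $\mathbf x\in V$, let $\xi(\mathbf x)$ be the class of the sequence $\mathbf z(t)\cdot\mathbf x(\mathbf u(t))$. The map $\xi$ is $E$-linear.

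Let $v$ be archimedean. The $a_i(t)$ are rational, so $\sigma_v(\mathbf x(\mathbf u(t)))$ is a complex solution of $\mathbf a(t)\cdot\mathbf x=0$. Thus
\[ |\mathbf z(t)\cdot\mathbf x(\mathbf u(t))|_v\le\big(C/F^+(t)\big)^{d_v}\max_i|a_i(t)\,x_i(\mathbf u(t))|_v. \]
At any other place, the left side is at most $\max_i|x_i(\mathbf u(t))|_v$, because $\mathbf z(t)$ has integer entries. It follows that $\xi$ maps $V\cap R^n$ into $\A$, that it maps $V$ into $\K$, and that
\begin{equation}\label{small}
\nu_v(\xi(\mathbf x))\le\|\mathbf x\|_v-d_v\varphi\qquad(\mathbf x\in V,\ v\in S).
\end{equation}
Since $\mathbf z(t)$ is not proportional to $\mathbf a(t)$, we have $\xi(P_je_1-P_1e_j)\ne0$ for some $j$. So the kernel $W$ of $\xi$ has codimension $s\ge1$.

Let $M=\xi(V\cap R^n)$. This module is finitely generated because $R$ is Noetherian, and $\xi$ identifies $V/W$ with $EM$. Fix $v\in S$. Take $\mathbf y_1,\ldots,\mathbf y_s$ as in Lemma \ref{linalg}(a), and put
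\[ \mathbf f_v=(\xi(\mathbf y_1),\ldots,\xi(\mathbf y_s)),\qquad c=[\mathbf y_1,\ldots,\mathbf y_s]. \]
The bracket is a nonzero alternating form of top degree on $V/W$. So the determinant of $\xi(\mathbf x_1),\ldots,\xi(\mathbf x_s)$ in the basis $\mathbf f_v$ is $[\mathbf x_1,\ldots,\mathbf x_s]/c$. By Lemma \ref{linalg}(b), $\Delta(\mathbf f_v)=1/c$. By Lemma \ref{linalg}(a),
\[ \sum_j\|\mathbf y_j\|_v=\nu_v(c)+\|p_V\|_v-\|p_W\|_v. \]
Combining these facts with (\ref{small}), we obtain
\[ \kappa_v(\mathbf f_v)\le\|p_V\|_v-\|p_W\|_v-s\,d_v\varphi. \]
Summing over $S$ and applying Proposition \ref{key} gives $0\le h(V)-h(W)-s\varphi$.
\end{proof}

Propositions \ref{lower} and \ref{upper} show that the largest slope exists and equals $\varphi$. The slopes do not depend on $\U$. A bounded sequence which has the same limit along every nonprincipal ultrafilter converges. This proves Theorem \ref{main}.

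\section{Proofs of Theorems \ref{rec}, \ref{multi}, and \ref{poly}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{rec}]
Let $K$ be the field generated by the characteristic roots. For $t\gg0$, each $a_i(t)$ is a finite sum of terms $q(t)\gamma^t$, where $q$ is a polynomial over $K$ and $\gamma$ is a nonzero root. Let $\Gamma$ be the group generated by these roots, and let $d$ be the order of its torsion subgroup. The $d^{\text{th}}$ powers in $\Gamma$ form a free abelian group. Choose a basis $\gamma_1,\ldots,\gamma_{r-1}$ of it, and choose $S$ so that these numbers are $S$-units. Put
\[ \mathbf u(t)=(\gamma_1^t,\ldots,\gamma_{r-1}^t,t),\qquad T(t)=t. \]

Since $\log|t|_v=O(\log t)$, condition (a) of Definition \ref{adm} holds with
\[ \mathbf w_v=(\log|\gamma_1|_v,\ldots,\log|\gamma_{r-1}|_v,0). \]
A nonzero polynomial in $\mathbf u(t)$ is a nonzero exponential polynomial in which no ratio of distinct bases is a root of unity. It has finitely many zeros by the Skolem--Mahler--Lech theorem. So $\mathbf u(t)$ is admissible.

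For each $b$, the sequences $a_i(dt+b)$ are given for $t\gg0$ by Laurent polynomials in $\mathbf u(t)$. By Theorem \ref{main},
\[ \frac1t\log F^+(a_1(dt+b),\ldots,a_n(dt+b))\longrightarrow\mu_b, \]
where $\mu_b\ge0$ is a slope. Every slope is a rational linear combination of the numbers $\log|\gamma_j|_v$, and each $|\gamma_j|_v$ is algebraic. So $\rho_b=e^{\mu_b/d}$ is algebraic.
\end{proof}

For Theorem \ref{multi}, we must show that finitely many subspaces account for all weights at once.

\begin{proposition}\label{finite}
The minimum in (\ref{phi}) exists, and $\Phi$ is rationally piecewise linear on $\R_{\ge0}^r$.
\end{proposition}

\begin{proof}
Fix $k$. For $W\subseteq V$ of dimension $k$, let $A(W)\subset\Z_{\ge0}^r$ be the finite set of exponents which occur in the polynomials $(p_W)_I\prod_{i\in I}P_i$. The quantity being minimized is $\max_{\alpha\in A(W)}\mathbf w\cdot\alpha$.

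For finite sets, write $A\preceq A'$ if each element of $A$ is at most some element of $A'$ in every coordinate. By Dickson's lemma and Higman's lemma \cite{Hig}, this is a well-quasi-order. So there are finitely many subspaces $W_1,\ldots,W_q$ of dimension $k$ such that every $W$ satisfies $A(W_j)\preceq A(W)$ for some $j$. For all $\mathbf w\ge\mathbf 0$, it follows that
\[ h_k(\mathbf w)=\min_{1\le j\le q}\ \max_{\alpha\in A(W_j)}\mathbf w\cdot\alpha. \]
Thus each $h_k$ is rationally piecewise linear, and so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Suppose that the conclusion fails for some $\Sigma$ and $\varepsilon$. Then it fails along a sequence $\mathbf x(t)$ whose coordinates all tend to infinity. Take $K=\Q$, $S=\Sigma\cup\{\infty\}$, and $T(t)=\log\max_jx_j(t)$. After passing to a subsequence, the limits $\mathbf w_v$ exist. They sum to zero by the product formula.

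Suppose that a nonzero polynomial vanishes at infinitely many $\mathbf x(t)$. An $S$-unit equation has only finitely many projective solutions without vanishing proper subsums \cite{Ev}. Applying this to a minimal vanishing subsum, we find $\alpha\ne\beta$ such that $\mathbf x(t)^{\alpha-\beta}$ takes one value infinitely often. The coordinates are pairwise coprime, so in lowest terms this number has numerator or denominator at least $\min_jx_j(t)$. This is a contradiction. Hence the sequence is admissible, and in particular $P_i(\mathbf x(t))\ne0$ for $t\gg0$.

Let $p\in\Sigma$. Since $p$ divides at most one coordinate of each $\mathbf x(t)$, the vector $\mathbf w_p$ is a nonpositive multiple of some standard basis vector $e_j$. For any $W$, some coordinate of $p_W$ is not divisible by $X_j$. Hence $\|p_W\|_p=0$. So only the real place contributes to $h(W)$, and the largest slope is $\Phi(\mathbf w_\infty)$.

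By Theorem \ref{main}, $\log F^+/T(t)$ tends to $\Phi(\mathbf w_\infty)$. The function $\Phi$ is continuous and homogeneous, so $\Phi(\log x_1(t),\ldots,\log x_r(t))/T(t)$ has the same limit. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}]
Formula (\ref{phisep}) holds for a dense set of weights, so it holds for all weights by continuity. At $w_i=\log x_i$, we have $c_i=\log a_i+O(1)$. Now apply Theorem \ref{multi}. For the last assertion, $\sqrt{30}>5$, so the sum of the generators is negligible in comparison with $F^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Multiplying all of the $P_i$ by a positive integer multiplies $F^+$ and $F_{m,\ell}$ by that integer. So we may assume that $P_i\in\Z[X]$.

The module of relations is a direct summand of $\Q[X]^n$ of rank $n-1$. For a basis $\mathbf b_1,\ldots,\mathbf b_{n-1}$, let $\mathbf y_j=(P_1b_{j1},\ldots,P_nb_{jn})$, and let $\delta_j$ be the largest degree of an entry of $\mathbf y_j$. Choose the basis to minimize $\sum\delta_j$, and scale it to have integer coefficients.

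The leading vectors $\lim_{t\to\infty}t^{-\delta_j}\mathbf y_j(t)$ are linearly independent. Indeed, suppose that they satisfy a dependence with coefficients $c_j$. Choose $k$ with $c_k\ne0$ and $\delta_k$ as large as possible. Replacing $\mathbf b_k$ by $\sum_jc_jX^{\delta_k-\delta_j}\mathbf b_j$ then lowers $\delta_k$, which is impossible.

The maximal minors of the basis generate the unit ideal of $\Q[X]$. So some $\Z[X]$-combination of them is a positive integer $D$. For every large $t$, the vectors $\mathbf b_j(t)$ therefore span a sublattice of index dividing $D$ in the lattice of integer relations.

Let $\delta_k$ be the largest of the $\delta_j$. Among any $n-1$ independent integer relations, one has a coefficient of absolute value at least $1/D$ on $\mathbf b_k(t)$. Since the leading vectors are independent, this relation has $\max_i|P_i(t)x_i|$ at least a positive constant times $t^{\delta_k}$. The relations $\mathbf b_j(t)$ themselves have size $O(t^{\delta_k})$. By Proposition \ref{lattice}(a), $F^+/t^{\delta_k}$ lies between two positive constants for $t\gg0$.

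By definition, $\delta\le\delta_k$. A generating set as in the definition of $\delta$ contains $n-1$ independent relations, so $F^+=O(t^\delta)$. Hence $\delta=\delta_k$, and every component of $F^+$ has degree $\delta$. If $\delta>\max\deg P_i$, then Proposition \ref{variants} gives the same conclusion for $F_{m,\ell}$.

Finally, suppose that the $P_i$ all have degree $c$ and are not all proportional. Their greatest common divisor $g$ then has degree less than $c$. We can take $p_V=\mathbf b_1\wedge\cdots\wedge\mathbf b_{n-1}$. By the independence of the leading vectors and (\ref{top}),
\[ \sum_j\delta_j=h_{n-1}(1)=nc-\deg g>(n-1)c. \]
So $\delta>c$.
\end{proof}

\section{Future directions}

Theorems \ref{rec} and \ref{multi} determine the exponent of the Frobenius number, but they do not give an asymptotic formula. Because they use the Subspace Theorem, they also give no effective rate of convergence. We do not know whether $F(2^t+1,3^t+1,5^t+1)/30^{t/2}$ is bounded by a power of $t$, or whether it has a limiting distribution like the one in \cite{Mar}.

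Proposition \ref{finite} gives no bound on the number of pieces of $\Phi$. It would be useful to have an algorithm which finds them all. One may also ask what happens when the smooth parameters are allowed to share prime factors. Theorem \ref{main} still gives the growth rate along every admissible sequence. However, the finite places then contribute to the heights, and we do not know whether finitely many subspaces suffice for all weights.

\end{document}
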